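\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Character tables and derived lengths]{Character tables and
derived lengths of normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open question whether two solvable groups with the same
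character table can have derived lengths differing by more than one.
We show that this does happen for corresponding normal subgroups. For
every prime $p\geq5$ we construct two $p$-groups with the same
character table and power maps in which an abelian normal subgroup of
one corresponds to a normal subgroup of derived length three of the
other. An abelian normal subgroup may also correspond to one of
arbitrarily large nilpotency class. These results strengthen the
negative answer to Brauer's Problem~10. We do not settle the question
for the groups themselves.
\end{abstract}

\maketitle

\section{Introduction}

The normal subgroups of a finite group are the intersections of
kernels of its irreducible characters. An identification of the
character tables of two groups $G$ and $H$ therefore induces a
bijection $N\mapsto N^*$ between their normal subgroups. This
bijection preserves order, solvability and nilpotency. Problem~10 of
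Brauer's list \cite{Brauer} asks whether $N^*$ is abelian whenever $N$
is. Saksonov \cite{Saksonov} showed that it need not be.

Mattarei proved that the character table does not determine the
derived length of a solvable group. His examples have derived lengths
two and three \cite{Mattarei92, Mattarei94}, or more generally $d$ and
$d+1$ for $d\geq2$ \cite{Mattarei95}. Cocke, Goldstein and Stemper
\cite{CGS} showed that the smallest examples have order~$512$. They
record as open the question whether the two derived lengths can differ
by more than one.

Both problems are cases of a single question: how far apart can the
derived lengths of $N$ and $N^*$ be? In all earlier examples known to
us they differ by at most one. In Theorem~\ref{thm:A} we obtain a
difference of two, with $N$ abelian. Thus the character table cannot
even distinguish abelian normal subgroups from those which are not
metabelian. This remains so if the power maps are given. In our
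examples $N$ is a proper subgroup, and the case $N=G$ remains open.
Proposition~\ref{prop:limit} shows that our construction cannot reach
that case.

We use the Kirillov orbit method. O'Brien and Voll
\cite[Theorem~A]{OBrienVoll} showed that the class sizes and character
degrees of a $p$-group of class less than $p$ are governed by one
incidence relation between its Lie ring $\mfg$ and the dual: an element
$x$ is incident with $\omega$ if $\omega$ is trivial on $[x,\mfg]$.
When each $[x,\mfg]$ is an ideal, the same relation determines the
whole character table. In Theorem~\ref{thm:B} we describe a family of
Lie brackets which share one such relation. They are obtained by
deforming the zero bracket on the dual of a commutative local algebra.

Groups whose conjugacy classes are cosets of normal subgroups are known
as flat groups or GVZ-groups; see \cite{BurkettLewis}. Nenciu
\cite{Nenciu} studied coincidences of character tables among groups of
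this kind. The first non-isomorphic groups with the same character
table and power maps are due to Dade \cite{Dade}, who also obtained
them by altering a Lie bracket.

\medskip

We state the main results in Section~\ref{sec:results}. In
Section~\ref{sec:proofB} we recall the orbit method and prove
Theorem~\ref{thm:B}. In Section~\ref{sec:proofA} we deduce
Theorem~\ref{thm:A} and determine the limits of the construction.

\subsection{Notation}
Throughout, $p$ is an odd prime and $\zeta$ is a primitive complex
$p$th root of unity. Vector spaces and algebras are finite-dimensional
over~$\Fp$, and $V^\vee=\Hom_{\Fp}(V,\Fp)$. For a finite field $K$ of
characteristic $p$ we write $\Tr_K$ for the trace from $K$ to~$\Fp$.

If $\mfg$ is a nilpotent Lie algebra of class less than $p$, then
$\exp(\mfg)$ is the group which the Hausdorff formula defines on the
set~$\mfg$. The $n$th power of $x$ in this group is $nx$. Ideals of
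$\mfg$ are normal subgroups of $\exp(\mfg)$, of the same nilpotency
class and derived length. For these properties of the Lazard
correspondence see \cite[Chapter~10]{Khukhro}.

\section{The main results}\label{sec:results}

We say that two groups \emph{share their characters} if they are
defined on the same set and have the same conjugacy classes, the same
irreducible characters (as functions on this set), and the same maps
$x\mapsto x^n$ for all~$n$. Such groups have the same character table
and power maps. Corresponding normal subgroups $N$ and $N^*$ have the
same underlying set.

\begin{thmABC}\label{thm:A}
Let $p\geq5$ be a prime.
\begin{enumerate}
\item There are groups $G$ and $H$ of order $p^{31}$ and exponent $p$
which share their characters, and an abelian normal subgroup $N$ of
$G$, such that $N^*$ has derived length three.
\item Let $3\leq c<p$. There are groups $G$ and $H$ of order
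$p^{2c-1}$ and exponent $p$ which share their characters, and an
abelian normal subgroup $N$ of $G$ of order $p^c$, such that $N^*$ has
nilpotency class $c-1$.
\end{enumerate}
In both cases $G/N$ and $H/N^*$ are elementary abelian.
\end{thmABC}

Both parts come from one construction. Let $R=\Fp\oplus\mfm$ be a
commutative associative algebra with identity, where $\mfm$ is a
nilpotent ideal. The dual $M=R^\vee$ is an $R$-module via
$$(rf)(s)=f(rs)\qquad(r,s\in R,\ f\in M).$$
Let $\varepsilon\in M$ be defined by $\varepsilon(1)=1$ and
$\varepsilon(\mfm)=0$.

\begin{definition}\label{def:admissible}
Given an alternating $\Fp$-bilinear form $\pi$ on $M$ and $f,g\in M$,
define $[f,g]_\pi\in M$ by
\begin{equation}\label{eq:bracket}
[f,g]_\pi(1)=\pi(f,g),\qquad
[f,g]_\pi(r)=\pi(rf,g)+\pi(f,rg)\quad(r\in\mfm).
\end{equation}
We call $\pi$ \emph{admissible} if, for all $f,g\in M$ and $r\in\mfm$,
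\begin{enumerate}
\item[(A1)] $\pi(\varepsilon,g)=0$,
\item[(A2)] $\pi(rf,rg)=0$,
\item[(A3)] $[f,g]_\pi\in\mfm f$.
\end{enumerate}
\end{definition}

Let $\mfg_\pi$ denote the vector space $\mfm\oplus M$ with the bracket
\begin{equation}\label{eq:gpi}
[(r,f),(s,g)]=\bigl(0,\ rg-sf+[f,g]_\pi\bigr).
\end{equation}
The zero form is admissible, and $\mfg_0$ is the semidirect product of
the abelian Lie algebras $\mfm$ and~$M$.

\begin{thmABC}\label{thm:B}
Assume that $\mfm^c=0$ for some $c<p$, and let $\pi$ be admissible.
Then $\mfg_\pi$ is a nilpotent Lie algebra of class at most $c$, with
ideal~$M$. The groups $\exp(\mfg_0)$ and $\exp(\mfg_\pi)$ share their
characters.
\end{thmABC}

\begin{remark}
Conditions (A1) and (A2) make \eqref{eq:gpi} a Lie bracket. One may
view $M$ as a space of functions on the abelian group $1+\mfm$, and
$[\,,]_\pi$ as a translation-invariant Poisson bracket. Condition (A3)
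makes the deformation invisible to characters: whatever an element of
$M$ does to a given $f$ is already done by an element of~$\mfm$.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

\subsection{The orbit method and flat orbits}
Let $\mfg$ be a nilpotent Lie algebra of class less than~$p$. For
$\omega\in\mfg^\vee$ set
$$\mfg_\omega=\{x\in\mfg : \omega([x,\mfg])=0\}.$$
The inner automorphisms of $\exp(\mfg)$ are the linear maps
$e^{\ad y}$ for $y\in\mfg$. Their orbits on $\mfg^\vee$ are the
co-adjoint orbits. We need the following standard facts; see
\cite[Section~3.1 and Theorem~3.1]{OBrienVoll} and, for the character
formula, \cite[Theorem~2.6]{BoyarchenkoSabitova}.

\begin{theorem}\label{thm:kirillov}
The conjugacy class of $x$ in $\exp(\mfg)$ has cardinality
$|[x,\mfg]|$, and the co-adjoint orbit of $\omega$ has cardinality
$|\mfg:\mfg_\omega|$. The irreducible characters of $\exp(\mfg)$ are
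the functions
$$x\mapsto|\Omega|^{-1/2}\sum_{\omega\in\Omega}\zeta^{\omega(x)},$$
where $\Omega$ runs over the co-adjoint orbits.
\end{theorem}

The next lemma is a Lie-theoretic form of the known description of the
characters of flat groups; compare \cite{BurkettLewis}.

\begin{lemma}\label{lem:flat}
Assume that $[x,\mfg]$ is an ideal for every $x\in\mfg$. Then the
conjugacy class of $x$ is $x+[x,\mfg]$. The co-adjoint orbit of
$\omega$ consists of all linear forms which agree with $\omega$
on~$\mfg_\omega$.
\end{lemma}

\begin{proof}
For all $y\in\mfg$ and $i\geq1$, the element $(\ad y)^ix$ lies in the
ideal $[x,\mfg]$. The class of $x$ is therefore contained in
$x+[x,\mfg]$. By Theorem~\ref{thm:kirillov} these two sets have the
same cardinality, so they are equal.

If $x\in\mfg_\omega$, then $\omega$ is constant on $x+[x,\mfg]$, which
is the class of~$x$. Hence every conjugate of $\omega$ agrees with
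$\omega$ on $\mfg_\omega$. The number of linear forms with this
property is $|\mfg:\mfg_\omega|$, which is the size of the orbit.
\end{proof}

\begin{lemma}\label{lem:share}
Let $\mfg$ and $\tilde\mfg$ be nilpotent Lie algebras of class less
than $p$ on the same vector space. Assume that, for every $x$, the
subspaces $[x,\mfg]$ and $[x,\tilde\mfg]$, formed with the respective
brackets, are equal and are ideals of both algebras. Then $\exp(\mfg)$
and $\exp(\tilde\mfg)$ share their characters.
\end{lemma}

\begin{proof}
The hypothesis gives $\mfg_\omega=\tilde\mfg_\omega$ for every
$\omega$. By Lemma~\ref{lem:flat} the two groups have the same
conjugacy classes and the same co-adjoint orbits. By
Theorem~\ref{thm:kirillov} they have the same irreducible characters.
In both groups the $n$th power of $x$ is~$nx$.
\end{proof}

\subsection{The deformed bracket}

\begin{lemma}\label{lem:lie}
Assume that $\pi$ satisfies \textup{(A1)} and \textup{(A2)}. Then
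$[\,,]_\pi$ is a Lie bracket on $M$, for which every $r\in\mfm$ acts as
a derivation.
\end{lemma}

\begin{proof}
We omit the subscript~$\pi$. The bracket is bilinear and alternating.
The group $U=1+\mfm$ spans $R$, so an element of $M$ is determined by
its values on~$U$. By \eqref{eq:bracket} and (A2),
\begin{equation}\label{eq:units}
[f,g](u)=\pi(uf,ug)\qquad(u\in U).
\end{equation}
For $u,v\in U$ this gives
$(u[f,g])(v)=\pi(vuf,vug)=[uf,ug](v)$. Thus
\begin{equation}\label{eq:equivariant}
u[f,g]=[uf,ug]\qquad(u\in U).
\end{equation}
Let $r\in\mfm$. By \eqref{eq:units} and (A2) we have
$[rf,rg](u)=\pi(ruf,rug)=0$ for all $u\in U$, so $[rf,rg]=0$. Setting
$u=1+r$ in \eqref{eq:equivariant}, we obtain
$$r[f,g]=[rf,g]+[f,rg].$$

It remains to show that
$$J(f,g,h)=[[f,g],h]+[[g,h],f]+[[h,f],g]$$
vanishes. By \eqref{eq:equivariant} we have
$J(f,g,h)(u)=J(uf,ug,uh)(1)$ for $u\in U$. It is therefore enough to
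prove that $J(f,g,h)(1)=0$ for all $f,g,h\in M$.

For $h\in M$ let $h^\sharp$ be the element of $R$ such that
$f(h^\sharp)=\pi(f,h)$ for all $f\in M$. By (A1) we have
$\varepsilon(h^\sharp)=0$, so $h^\sharp\in\mfm$. Hence
\begin{align*}
[[f,g],h](1)&=\pi([f,g],h)=[f,g](h^\sharp)\\
&=\pi(h^\sharp f,g)-\pi(h^\sharp g,f)
=f(g^\sharp h^\sharp)-g(h^\sharp f^\sharp).
\end{align*}
The sum of the last expression over the cyclic permutations of
$f,g,h$ is zero.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{lem:lie}, the abelian Lie algebra $\mfm$ acts by
derivations on $(M,[\,,]_\pi)$, and $\mfg_\pi$ is the associated
semidirect product. By \eqref{eq:gpi} and (A3),
$$[\mfg_\pi,\mfg_\pi]=\mfm M\quad\text{ and }\quad
[L,\mfg_\pi]=\mfm L$$
for every $R$-submodule $L$ of~$M$. In particular, every $R$-submodule
of $M$ is an ideal of $\mfg_\pi$. Moreover, the $(c+1)$st term of the
lower central series of $\mfg_\pi$ is $\mfm^cM=0$.

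Now let $x=(r,f)\in\mfg_\pi$. Fix $g\in M$ and let $s$ run over $\mfm$.
By (A3), the element $rg-sf+[f,g]_\pi$ runs over the whole coset
$rg+\mfm f$. Therefore
$$[x,\mfg_\pi]=rM+\mfm f.$$
This subspace does not depend on~$\pi$. As $R$ is commutative, it is
an $R$-submodule of $M$, and hence an ideal of both $\mfg_0$
and~$\mfg_\pi$. Lemma~\ref{lem:share} completes the proof of
Theorem~\ref{thm:B}.

\section{Consequences of Theorem~\ref{thm:B}}\label{sec:proofA}

In both parts of Theorem~\ref{thm:A} we take $G=\exp(\mfg_0)$,
$H=\exp(\mfg_\pi)$ and $N=M$, for suitable $R$ and~$\pi$. These groups
have exponent $p$, and $N$, $G/N$ and $H/N^*$ are elementary abelian.
The class and derived length of $N^*$ are those of the Lie algebra
$(M,[\,,]_\pi)$.

\subsection{Proof of Theorem~\ref{thm:A}(1)}\label{subsec:three}
Let $K=\F_{p^6}$ and let $E=\F_{p^3}$ be its subfield of index two.
We write $\bar x=x^{p^3}$ for $x\in K$. Choose a nonzero
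$\delta\in\F_{p^2}$ with $\delta^p=-\delta$. Then
$\delta^2\in\Fp^\times$ and $\bar\delta=-\delta$, so
\begin{equation}\label{eq:tracezero}
\Tr_K(\delta e)=0\qquad(e\in E).
\end{equation}

\medskip
\noindent\textbf{Step 1: the algebra.}
Let $\mfm=\mfm_1\oplus\mfm_2\oplus\mfm_3$, where $\mfm_1$ and $\mfm_2$
are copies of $K$ and $\mfm_3$ is a copy of~$E$. Define a graded
commutative product by
\begin{alignat*}{2}
\mfm_1\times\mfm_1&\to\mfm_2,&\qquad (x,x')&\mapsto xx',\\
\mfm_1\times\mfm_2&\to\mfm_3,&\qquad (x,y)&\mapsto xy+\overline{xy},
\end{alignat*}
all products of degree at least four being zero. The product of three
elements $x,x',x''\in\mfm_1$ is $xx'x''+\overline{xx'x''}$ for either
bracketing, so $\mfm$ is associative. It has dimension $15$, and
$\mfm^4=0$. Set $\mfm_0=\Fp$ and $R=\mfm_0\oplus\mfm$.

\medskip
\noindent\textbf{Step 2: the module.}
Write $M=M_1\oplus M_2\oplus M_3\oplus M_4$, where
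$M_i=\mfm_{4-i}^\vee$, and put $M_i=0$ for $i>4$. We use the trace
forms of $E$ and $K$ to identify
$$M_1=E,\qquad M_2=K,\qquad M_3=K,\qquad M_4=\Fp\varepsilon=\Fp.$$
Then $\mfm_jM_i\subseteq M_{i+j}$. The products which can be nonzero
are as follows.
$$\begin{array}{c|ccc}
 & a\in M_1 & b\in M_2 & w\in M_3\\ \hline
x\in\mfm_1 & xa\in M_2 & xb\in M_3 & \Tr_K(xw)\in M_4\\
y\in\mfm_2 & ya\in M_3 & \Tr_K(yb)\in M_4 & \\
z\in\mfm_3 & \Tr_E(za)\in M_4 & &
\end{array}$$
For instance, the product of $x\in\mfm_1$ and $a\in M_1$ takes the
value $\Tr_E(a(xy+\overline{xy}))=\Tr_K(xay)$ at $y\in\mfm_2$.

The table shows that $\mfm_jv=M_{i+j}$ for every nonzero $v\in M_i$ and
$1\leq j\leq3$. Suppose that the first nonzero component of $f\in M$
lies in~$M_i$. Descending induction on $k$ shows that
$M_k\subseteq\mfm f$ for all $k>i$. Thus
\begin{equation}\label{eq:mf}
\mfm f=\bigoplus_{k>i}M_k.
\end{equation}

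\medskip
\noindent\textbf{Step 3: the form.}
Choose an $\Fp$-basis $a_1=1$, $a_2$, $a_3$ of~$E$. Let
$\theta:E\to K$ be the $\Fp$-linear map given by
$$\theta(a_1)=0,\qquad\theta(a_2)=1,\qquad\theta(a_3)=\delta.$$
For $f=(a,b,w,\lambda)$ and $g=(a',b',w',\lambda')$ in $M$ define
$$\pi(f,g)=\Tr_K\bigl(\delta b\overline{b'}+\theta(a)w'
-\theta(a')w\bigr).$$
Since $b\bar b\in E$, equation \eqref{eq:tracezero} shows that $\pi$
is alternating. Condition (A1) is clear.

Let $r\in\mfm$ have component $x$ in $\mfm_1$. The components of $rf$
and $rg$ in $M_1$ vanish, and their components in $M_2$ are $xa$
and~$xa'$. Hence
$$\pi(rf,rg)=\Tr_K(\delta\,x\bar x\,aa')=0,$$
again by \eqref{eq:tracezero}. This proves (A2).

We have $\pi(M_i,M_j)=0$ unless $i+j=4$. By \eqref{eq:bracket}, the
elements of $[M_i,M_j]_\pi$ therefore vanish on $\mfm_k$ unless
$i+j+k=4$. In other words, $[M_i,M_j]_\pi\subseteq M_{i+j}$. Together
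with \eqref{eq:mf} this proves (A3). So $\pi$ is admissible, and
Theorem~\ref{thm:B} applies with $c=4<p$.

\medskip
\noindent\textbf{Step 4: the derived length.}
Let $a,a'\in M_1$ and $y\in\mfm_2$. Then
$$[a,a']_\pi(y)=\pi(ya,a')+\pi(a,ya')
=\Tr_K\bigl(y\,(\theta(a)a'-\theta(a')a)\bigr).$$
Thus $[a,a']_\pi$ is the element $\theta(a)a'-\theta(a')a$ of $M_2=K$.
In particular,
$$[a_2,a_1]_\pi=1\in M_2\quad\text{ and }\quad
[a_3,a_1]_\pi=\delta\in M_2.$$
It follows that
$$\bigl[[a_2,a_1]_\pi,[a_3,a_1]_\pi\bigr]_\pi
=\Tr_K(\delta\bar\delta)\,\varepsilon=-6\delta^2\varepsilon,$$
which is nonzero as $p\geq5$. Hence $(M,[\,,]_\pi)$ is not metabelian.
Its class is at most four, so its derived length is exactly three.
Finally, $\dim\mfg_\pi=15+16=31$. This proves Theorem~\ref{thm:A}(1).

\subsection{Proof of Theorem~\ref{thm:A}(2)}
Let $R=\Fp[t]/(t^c)$ and $\mfm=tR$. For $f\in M$ write
$\ell(f)=f(t^{c-1})$. The module $M$ is free of rank one, and it is
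generated by any $f$ with $\ell(f)\neq0$. The kernel of $\ell$ is~$tM$.
Define
$$\pi(f,g)=\ell(f)g(t)-\ell(g)f(t).$$
Condition (A1) is clear, and (A2) holds because $\ell$ vanishes
on~$\mfm M$. From \eqref{eq:bracket} we obtain
\begin{equation}\label{eq:filiform}
[f,g]_\pi=\ell(f)\,tg-\ell(g)\,tf.
\end{equation}
If $\ell(f)\neq0$, this element lies in $tM=\mfm f$. If $\ell(f)=0$, it
is a multiple of~$tf$. So (A3) holds, and Theorem~\ref{thm:B} applies.

Choose $f$ with $\ell(f)=1$. The elements $t^if$ for $0\leq i<c$ form
a basis of~$M$. By \eqref{eq:filiform} the ideal $tM$ is abelian, and
$[f,t^if]_\pi=t^{i+1}f$ for $i\geq1$. For $i\geq2$, the $i$th term of
the lower central series of $(M,[\,,]_\pi)$ is therefore $t^iM$. Hence
this algebra has class $c-1$. As $\dim\mfg_\pi=2c-1$, the proof of
Theorem~\ref{thm:A} is complete.

\subsection{Limits of the construction}
We finish by showing that Definition~\ref{def:admissible} accounts for
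all deformations of the kind considered here, and that
Theorem~\ref{thm:A}(1) is best possible among them.

\begin{proposition}\label{prop:limit}
Let $[\,,]$ be a Lie bracket on $M=R^\vee$ for which $\mfm$ acts by
derivations, and assume that $[f,M]\subseteq\mfm f$ for all $f\in M$.
Then $[\,,]=[\,,]_\pi$ for a unique admissible form~$\pi$. Moreover,
$\mfg_\pi$ has derived length at most three.
\end{proposition}

\begin{proof}
The form must be $\pi(f,g)=[f,g](1)$. For $r\in\mfm$ we have
$$[f,g](r)=(r[f,g])(1)=\pi(rf,g)+\pi(f,rg),$$
so $[\,,]=[\,,]_\pi$. Condition (A3) holds by hypothesis, and (A1)
follows from it because $\mfm\varepsilon=0$. Applying the derivation
$r$ twice gives
$$r^2[f,g]=[r^2f,g]+2[rf,rg]+[f,r^2g].$$
As $r^2$ is also a derivation and $p$ is odd, we deduce that
$[rf,rg]=0$. This proves (A2).

Polarizing (A2), we find that $\pi(rf,sg)=-\pi(sf,rg)$ for all
$r,s\in\mfm$ and $f,g\in M$. For $r_1,r_2,r_3\in\mfm$, three
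applications of this identity yield
$$\pi(r_1r_2f,r_3g)=-\pi(r_3r_2f,r_1g)=\pi(r_3r_1f,r_2g)
=-\pi(r_2r_1f,r_3g).$$
Hence $\pi(\mfm^2M,\mfm M)=0$. By \eqref{eq:bracket} this implies that
$[\mfm M,\mfm M]\subseteq\Fp\varepsilon$. The derived algebra of
$\mfg_\pi$ is $\mfm M$, so the second derived algebra has dimension at
most one.
\end{proof}

For the groups of Section~\ref{subsec:three}, $G$ is metabelian and
$H$ has derived length three. By Proposition~\ref{prop:limit}, a group
of derived length four with the character table of a metabelian group
cannot be obtained from $\mfg_0$ by a deformation of this kind. We do
not know whether such a group exists.

\begin{thebibliography}{99}

\bibitem{BoyarchenkoSabitova}
M.~Boyarchenko and M.~Sabitova, \emph{The orbit method for profinite
groups and a $p$-adic analogue of Brown's theorem}, Israel J. Math.
\textbf{165} (2008), 67--91.

\bibitem{Brauer}
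R.~Brauer, \emph{Representations of finite groups}, Lectures on Modern
Mathematics, Vol.~I, Wiley, New York, 1963, 133--175.

\bibitem{BurkettLewis}
S.~T. Burkett and M.~L. Lewis, \emph{GVZ-groups, flat groups, and
CM-groups}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 355--361.

\bibitem{CGS}
W.~Cocke, S.~Goldstein and M.~Stemper, \emph{A database of groups with
equivalent character tables}, arXiv:1907.07633.

\bibitem{Dade}
E.~C. Dade, \emph{Answer to a question of R.~Brauer}, J. Algebra
\textbf{1} (1964), 1--4.

\bibitem{Khukhro}
E.~I. Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, London
Math. Soc. Lecture Note Ser., vol.~246, Cambridge University Press,
1998.

\bibitem{Mattarei92}
S.~Mattarei, \emph{Character tables and metabelian groups}, J. London
Math. Soc. (2) \textbf{46} (1992), 92--100.

\bibitem{Mattarei94}
S.~Mattarei, \emph{An example of $p$-groups with identical character
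tables and different derived lengths}, Arch. Math. (Basel) \textbf{62}
(1994), 12--20.

\bibitem{Mattarei95}
S.~Mattarei, \emph{On character tables of wreath products}, J. Algebra
\textbf{175} (1995), 157--178.

\bibitem{Nenciu}
A.~Nenciu, \emph{Isomorphic character tables of nested GVZ-groups},
J. Algebra Appl. \textbf{11} (2012), 1250033.

\bibitem{OBrienVoll}
E.~A. O'Brien and C.~Voll, \emph{Enumerating classes and characters of
$p$-groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7775--7796.

\bibitem{Saksonov}
A.~I. Saksonov, \emph{An answer to a question of R.~Brauer} (Russian),
Vesci Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1967), no.~1, 129--130.

\end{thebibliography}

\end{document}
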